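\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ri}{{\rm i}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\begin{document}

\title[Functions of tuples of noncommuting operators]
{Sharp Lipschitz type estimates for functions of tuples of noncommuting
self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Besov classes $B^s_{\infty,q}(\R^d)$, $d\ge2$, for which
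$$
\|f(A_1,\dots,A_d)-f(B_1,\dots,B_d)\|_{\bS_p}
\le\const\|f\|_{B^s_{\infty,q}}\max_l\|A_l-B_l\|_{\bS_p}
$$
for all tuples of noncommuting self-adjoint contractions. The largest such class
is $B^{d/2}_{\infty,1}$ if $1\le p\le2$ and $B^{(d+1)/2-1/p}_{\infty,p'}$ if
$2<p\le\infty$. We also find the order of the best Lipschitz constant for
operators of rank at most $N$ and of arbitrary norm. For triples and the
homogeneous class $\dot B^1_{\infty,1}(\R^3)$, where Peller showed that this
constant is unbounded, the order is $N^{\max\{1/2,\,1-1/p\}}$. This answers a
question of his. The smaller class $\dot B^{1+3/r}_{r,1}(\R^3)$ admits a trace
norm estimate independent of $N$ exactly when $r\le4$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Lipschitz function $f$ on $\R$ need not satisfy the inequality
$$
\|f(A)-f(B)\|_{\bS_p}\le\const\|A-B\|_{\bS_p}
$$
for self-adjoint $A$ and $B$ when $p=1$ or $p=\infty$. Here $\bS_p$ is the
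Schatten--von Neumann class and $\|\cdot\|_{\bS_\infty}$ is the operator norm.
The first counterexamples are due to Farforovskaya, see \cite{F} and the survey
\cite{AP1}. Peller \cite{Pe1,Pe2} obtained the inequality for all
$p\in[1,\infty]$ and $f$ in the homogeneous Besov class
$\dot B^1_{\infty,1}(\R)$, and Potapov and Sukochev \cite{PS} obtained it for
$1<p<\infty$ and all Lipschitz $f$. For tuples of commuting operators the same
smoothness suffices, whatever the number of variables, see \cite{APPS},
\cite{NP} and \cite{KPSS}.

When the entries of $\bA=(A_1,\dots,A_d)$ do not commute, one puts
\begin{equation}\label{def}
f(\bA)=\int\cdots\int f(x_1,\dots,x_d)\,dE_{A_1}(x_1)\cdots dE_{A_d}(x_d),
\end{equation}
where $E_{A_l}$ is the spectral measure of $A_l$, and asks for which function
spaces $\mathscr X$
\begin{equation}\label{Lip}
\|f(\bA)-f(\bB)\|_{\bS_p}\le\const\|f\|_{\mathscr X}
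\max_{1\le l\le d}\|A_l-B_l\|_{\bS_p},\qquad f\in\mathscr X.
\end{equation}
Aleksandrov, Nazarov and Peller \cite{ANP} proved that for
$\mathscr X=\dot B^1_{\infty,1}(\R^2)$ this is true if $1\le p\le2$ and false
if $p>2$. Commutator estimates for pairs have recently been studied in
\cite{Pe5} and \cite{AP4}.

For $\mathscr X=\dot B^1_{\infty,1}(\R^3)$, Peller disproved \eqref{Lip}, first
for $p=1$ in \cite{Pe3} and then for every $p$ in \cite{Pe4}. Aleksandrov and
Peller \cite{AP3} went on to produce perturbations in $\bS_p$ with increments
outside $\bS_p$. In \cite[\S\,5]{Pe4} the best constant in \eqref{Lip} was
considered for operators of rank at most $N$. For pairs and $p\ge2$, its order
was shown to be $N^{1/2-1/p}$. For triples, it was placed between
$\const N^{1/2}$ and $\const N^4$, and the sharpness of the lower bound was left
as a question. The problem of finding optimal conditions on $f$ when $p>2$ was
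raised, in the setting of pairs of contractions, in \cite{AP2}.

The counterexamples of \cite{ANP} and \cite{Pe3} use bounded functions whose
Fourier transforms are supported in a fixed cube. Extra smoothness alone
therefore cannot restore \eqref{Lip}: one has to bound the operators or to
require some decay of $f$. We obtain sharp results of both kinds for all $d\ge2$
and $1\le p\le\infty$.

Our principal result is that {\it for self-adjoint contractions, the largest
class $B^s_{\infty,q}(\R^d)$ that satisfies \eqref{Lip} is}
$$
B^{d/2}_{\infty,1}\quad\mbox{\it if}\quad1\le p\le2,\qquad\qquad
B^{(d+1)/2-1/p}_{\infty,p'}\quad\mbox{\it if}\quad2<p\le\infty,
$$
where $1/p+1/p'=1$. Thus for $2<p<\infty$ the optimal last index is greater
than $1$. We also find the order of the best constant for operators of rank at
most $N$, for each of the classes $\dot B^{1+d/r}_{r,1}(\R^d)$. In particular,
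the bound $N^{1/2}$ of \cite{Pe4} is sharp if and only if $p\le2$.

The sufficiency for $d=2$, $p\le2$ is the theorem of \cite{ANP}. The necessity
of $s\ge3/2-1/p$ for pairs and of $s\ge3/2$ for triples can be read off from the
examples in \cite{ANP}, \cite{Pe4} and \cite{AP3} by a dilation. Borrowed
techniques are credited where they are used.

After the preliminary \S\,\ref{moi} and \S\,\ref{besov}, we state the results
in \S\,\ref{main} and prove them in \S\S\,\ref{upper}--\ref{lower}.

\section{\bf Multiple operator integrals}\label{moi}

Unless otherwise stated, operators act on a Hilbert space of arbitrary finite
dimension. This covers finite rank operators, since the increment in \eqref{Lip}
vanishes on the orthogonal complement of their ranges. The integral \eqref{def}
is then a finite sum. It involves only the values of $f$ on the product of the
spectra, and it takes $\varphi_1(x_1)\cdots\varphi_d(x_d)$ to
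$\varphi_1(A_1)\cdots\varphi_d(A_d)$.

We write $\one$ for the identity operator, $\|T\|_p=\|T\|_{\bS_p}$ and
$\|\bA-\bB\|_p=\max_l\|A_l-B_l\|_p$. Constants may depend on $d,p,q,r,s$, but
never on the dimension. Throughout, $d\ge2$, $p,q,r\in[1,\infty]$, and
\begin{equation}\label{gamma}
\gamma=\max\Big\{0,\ \frac{d-2}2-\frac{d-1}r,\
\frac{d-1}2-\frac1p-\frac dr\Big\}.
\end{equation}

Call a family of operators $\{u_j\}$ {\it admissible} if
$\sum u_j^*u_j\le\one$ and $\sum u_ju_j^*\le\one$. If $\{u_j\}$ and $\{v_j\}$
are admissible and $\|T\|\le1$, then $\{u_jTv_j\}$ is admissible. We shall
reduce increments of the integrals \eqref{def} to sums of the following kind.

\begin{lem}\label{discrete}
For $1\le l\le d$, let $\{u^l_j\}$ and $\{v^l_j\}$ be admissible families
indexed by a set $\Gamma_l$ with at most $N$ elements, and let
$M^l_j=u^l_jT_lv^l_j$. Fix $k$ and suppose that $\|T_l\|\le1$ for $l\ne k$.
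Then, for all scalars $c_j$, $j\in\Gamma=\Gamma_1\times\dots\times\Gamma_d$,
$$
\Big\|\sum_{j\in\Gamma}c_jM^1_{j_1}\cdots M^d_{j_d}\Big\|_p
\le N^\gamma\|c\|_{\ell^r}\|T_k\|_p.
$$
\end{lem}

For $p=\infty$ this is essentially the completely bounded Bohnenblust--Hille
inequality of \cite{ADEP}. The gain for $p\le2$ comes from rotating factors
under the trace, as is done in \cite{ANP} for Haagerup-like tensor products.

For an array $\alpha$ with $\nu$ indices and $F\subset\{1,\dots,\nu\}$, put
$$
[\alpha]_F=\sum_{j_l:\,l\in F}\Big(\sum_{j_l:\,l\notin F}|\alpha_j|^2\Big)^{1/2}.
$$
We use Blei's inequality \cite{Bl}:
\begin{equation}\label{Blei}
\|\alpha\|_{\ell^{2\nu/(\nu+1)}}\le\prod_{m=1}^\nu[\alpha]_{\{m\}}^{1/\nu}
\le\frac1\nu\sum_{m=1}^\nu[\alpha]_{\{m\}}.
\end{equation}

{\bf Proof of Lemma \ref{discrete}.} Let $\|T_k\|_p\le1$, $\|X\|_{p'}\le1$ and
$\alpha_j=\tr(XM^1_{j_1}\cdots M^d_{j_d})$. By duality, we have to show that
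$\|\alpha\|_{\ell^{r'}}\le N^\gamma$.

By an {\it $F$-word} we mean a product, in any order, of one fixed operator from
the unit ball of $\bS_2$, of fixed contractions and, for each $l\in F$, of
exactly one factor that runs through an admissible family indexed by $j_l$.
Removing the outer factors one at a time, we see that an $F$-word $Y$ satisfies
$\sum_{j_l:\,l\in F}\|Y\|_2^2\le1$. Suppose that $\alpha_j=\tr(YZ)$, where $Y$
is an $F_1$-word, $Z$ is an $F_2$-word and $F_1\cup F_2=\{1,\dots,d\}$. With
$F=F_1\cap F_2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
[\alpha]_F\le\sum_{j_l:\,l\in F}
\Big(\sum_{j_l:\,l\in F_1\setminus F}\|Y\|_2^2\Big)^{1/2}
\Big(\sum_{j_l:\,l\in F_2\setminus F}\|Z\|_2^2\Big)^{1/2}\le1.
\end{equation}
We apply this twice, omitting the subscripts $j_l$.

If $p=\infty$, write $X=X_1X_2$ with $\|X_1\|_2,\|X_2\|_2\le1$. The words
$$
Y=X_2M^1\cdots M^{m-1}u^m,\qquad Z=T_mv^mM^{m+1}\cdots M^dX_1
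$$
show that $[\alpha]_{\{m\}}\le1$ for every $m$.

If $p=1$, write $T_k=T'T''$ with $\|T'\|_2,\|T''\|_2\le1$. If $p=2$, put
$T'=T_k$ and $T''=\one$. In both cases, for $m<k$, the words
$$
Y=T_mv^mM^{m+1}\cdots M^{k-1}u^kT',\qquad
Z=T''v^kM^{k+1}\cdots M^dXM^1\cdots M^{m-1}u^m
$$
show that $[\alpha]_{\{k,m\}}\le1$. The same bound for $m>k$ follows by taking
adjoints.

Let $\|\alpha\|_{a,b}$ be the $\ell^{1/a}$ norm in $j_k$ of the $\ell^{1/b}$
norm in the other indices, and let $b_0=d/(2d-2)$. Apply \eqref{Blei} with
$\nu=d-1$ for each fixed $j_k$. Taking the $\ell^1$ norm in $j_k$, or the
$\ell^2$ norm and using Minkowski's inequality, we get
$$
\|\alpha\|_{1,b_0}\le\max_{m\ne k}[\alpha]_{\{k,m\}},\qquad
\|\alpha\|_{1/2,b_0}\le\max_{m\ne k}[\alpha]_{\{m\}}.
$$
Also $\|\alpha\|_{1,1/2}=[\alpha]_{\{k\}}$. Thus $\|\alpha\|_{a,b}\le1$ when
$(1/p,a,b)$ is one of the points
$$
(1,1,b_0),\quad(\tfrac12,1,b_0),\quad(0,\tfrac12,b_0),\quad(0,1,\tfrac12).
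$$
Complex interpolation of the bilinear map $(T_k,X)\mapsto\alpha$ extends this
bound to their convex hull. Put $t=1-1/r$. At any point of the hull with
$a\ge t$, H\"older's inequality gives
$\|\alpha\|_{\ell^{r'}}\le N^{\max\{0,(d-1)(t-b)\}}$.

For $p\le2$, take $(a,b)=(1,b_0)$. Then $(d-1)(t-b)$ is the second number in
\eqref{gamma}. For $p>2$, the triangle spanned by the last three points contains
all $(1/p,a,b)$ such that
$$
\tfrac12+\tfrac1p\le a\le1,\qquad a+(d-1)b=\tfrac{d+1}2+\tfrac1p.
$$
Take $a=\max\{t,\frac12+\frac1p\}$. Then $(d-1)(t-b)$ is the larger of the last
two numbers in \eqref{gamma}. $\bl$

\section{\bf Besov classes}\label{besov}

The facts collected here are standard, see \cite{Pee}. Fix a smooth $w\ge0$
supported in $[1/2,2]$ with $\sum_{n\in\Z}w(2^{-n}t)=1$ for $t>0$, and define
$W_n$ through its Fourier transform: $(\F W_n)(\xi)=w(2^{-n}|\xi|)$,
$\xi\in\R^d$.

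For a tempered distribution $f$, put $f_n=f*W_n$ for $n\ge1$ and
$f_0=f-\sum_{n\ge1}f_n$. The {\it inhomogeneous} class $B^s_{r,q}(\R^d)$ is
given by the norm
$$
\|f\|_{B^s_{r,q}}=\big\|\{2^{ns}\|f_n\|_{L^r}\}_{n\ge0}\big\|_{\ell^q}.
$$
We always assume that $s>d/r$, so that $\sum f_n$ converges to $f$ uniformly.
These classes increase with $q$, and $B^s_{r,\infty}\subset B^{s'}_{r,1}$ for
$s>s'$.

The {\it homogeneous} class $\dot B^{1+d/r}_{r,1}(\R^d)$ consists of the
functions $f$ such that
$$
\|f\|_{\dot B^{1+d/r}_{r,1}}=\sum_{n\in\Z}2^{n(1+d/r)}\|f*W_n\|_{L^r}<\infty
\quad\mbox{and}\quad\nabla f=\sum_{n\in\Z}\nabla(f*W_n).
$$
The last series converges uniformly, and hence
\begin{equation}\label{LP}
f(\bA)-f(\bB)=\sum_{n\in\Z}\big((f*W_n)(\bA)-(f*W_n)(\bB)\big).
\end{equation}
These classes increase with $r$. The largest one, $\dot B^1_{\infty,1}$, is
written without a dot in \cite{ANP}, \cite{Pe3} and \cite{Pe4}.

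Suppose that $h_n\in C_c^\infty(\R^d)$, $n\ge1$, and that for every
multi-index $\mu$,
\begin{equation}\label{atoms}
\|\partial^\mu h_n\|_{L^r}\le C_\mu2^{n|\mu|}.
\end{equation}
Then $\|h_n*W_m\|_{L^r}\le C_M\min\{1,2^{(n-m)M}\}$ for every $M$. By Young's
inequality for sequences, we have for finite sums
\begin{equation}\label{synth}
\Big\|\sum_na_nh_n\Big\|_{B^s_{r,q}}\le\const\|\{2^{ns}a_n\}\|_{\ell^q},
\qquad\|h_n\|_{\dot B^{1+d/r}_{r,1}}\le\const2^{n(1+d/r)}.
\end{equation}

\section{\bf The main results}\label{main}

\begin{thm}\label{T1}
Put
$$
(s_p,q_p)=\begin{cases}\big(\frac d2,\,1\big),&1\le p\le2,\\[.1cm]
\big(\frac{d+1}2-\frac1p,\,p'\big),&2<p\le\infty.\end{cases}
$$
Inequality \eqref{Lip} with $\mathscr X=B^s_{\infty,q}(\R^d)$ holds for all
$d$-tuples of finite rank self-adjoint contractions if and only if either
$s>s_p$, or $s=s_p$ and $q\le q_p$.
\end{thm}

By dilation, contractions can be replaced with operators of norm at most any
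fixed number. The sufficiency part extends to operators of infinite rank, see
the end of \S\,\ref{critical}.

In the next theorem the norms of the operators are unrestricted.

\begin{thm}\label{T2}
Let $\mathfrak K_N$ be the best constant in \eqref{Lip} for
$\mathscr X=\dot B^{1+d/r}_{r,1}(\R^d)$ and $d$-tuples of self-adjoint
operators of rank at most $N$. With $\gamma$ given by \eqref{gamma}, there are
positive numbers $c$ and $C$ such that
$$
cN^\gamma\le\mathfrak K_N\le CN^\gamma,\qquad N\ge1.
$$
In particular, \eqref{Lip} holds for all finite rank self-adjoint operators if
and only if $\gamma=0$.
\end{thm}

For $d=3$ and $r=\infty$ we have $\gamma=\max\{1/2,1-1/p\}$. For $d=3$ and
general $r$, we have $\gamma=0$ exactly when $r\le\min\{4,3p'\}$. So the trace
norm estimate disproved in \cite{Pe3} fails by a factor of order $N^{1/2}$. It
becomes true for $\dot B^{7/4}_{4,1}(\R^3)$ and, on contractions, for
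$B^{3/2}_{\infty,1}(\R^3)$, and neither class can be enlarged within its scale.

For $r<\infty$ we also obtain the critical smoothness on contractions, although
we do not determine the best last index in this case.

\begin{thm}\label{T3}
Inequality \eqref{Lip} with $\mathscr X=B^s_{r,1}(\R^d)$ holds for all
$d$-tuples of finite rank self-adjoint contractions if and only if
$$
s\ge1+\frac dr+\gamma
=\max\Big\{1+\frac dr,\ \frac d2+\frac1r,\ \frac{d+1}2-\frac1p\Big\}.
$$
\end{thm}

\section{\bf Upper estimates}\label{upper}

Changing one entry at a time, we may assume in all upper estimates that
$A_l=B_l$ for every $l$ except one, $l=k$. As in \cite{ANP}, we start with a
single Littlewood--Paley piece.

\begin{lem}\label{band}
Let $n\in\Z$, $f\in L^r(\R^d)$ and $\supp\F f\subset\{|\xi|\le2^{n+1}\}$.
Suppose that the spectrum of each $A_l$ and of each $B_l$ can be covered by $N$
intervals of length $2^{-n}$. Then
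$$
\|f(\bA)-f(\bB)\|_p\le\const N^\gamma2^{n(1+d/r)}\|f\|_{L^r}\|\bA-\bB\|_p.
$$
\end{lem}

\Pf Passing to $f(2^{-n}\,\cdot)$, $2^n\bA$ and $2^n\bB$, we may assume that
$n=0$. For $j\in\Z$, put $\rho_j(x)=(x-j+\ri)^{-1}$. Since $|\rho_j|\le1$ and
$\sum_j|\rho_j|^2\le9$ on $\R$, the families $\{\rho_j(A)/3\}$ and
$\{\rho_j(A)^2/3\}$ are admissible for every self-adjoint $A$.

Take $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(x-j)=1$. For $j\in\Z^d$,
define $c_j$ by
$$
f(x)\prod_{l=1}^d\chi(x_l-j_l)\rho_{j_l}(x_l)^{-2}
=\int_{\R^d}c_j(\xi)e^{\ri(x,\xi)}\,d\xi.
$$
Integration by parts bounds $(1+|\xi|)^M|c_j(\xi)|$ by a constant times
$\sum_{|\mu|\le M}\|\partial^\mu f\|_{L^r(j+[-1,1]^d)}$. These cubes have
bounded overlap, so Bernstein's inequality yields
\begin{equation}\label{decay}
\|\{c_j(\xi)\}_j\|_{\ell^r}\le C_M(1+|\xi|)^{-M}\|f\|_{L^r}
\quad\mbox{for every }M.
\end{equation}
Let $\Omega_l$ be the union of the spectra of $A_l$ and $B_l$, and let
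$\Gamma_l$ be the set of integers at distance less than $1$ from $\Omega_l$. It
has at most $6N$ elements. On $\Omega_1\times\dots\times\Omega_d$ we have
\begin{equation}\label{rep}
f(x)=\int_{\R^d}\sum_{j\in\Gamma}c_j(\xi)
\prod_{l=1}^d\rho_{j_l}(x_l)e^{\ri\xi_lx_l}\rho_{j_l}(x_l)\,d\xi.
\end{equation}

Write $A=A_k$, $B=B_k$ and $\theta=\xi_k$. The resolvent identity gives
\begin{align}\label{three}
\rho_j(A)^2e^{\ri\theta A}-\rho_j(B)^2e^{\ri\theta B}
={}&\rho_j(A)\big[e^{\ri\theta A}-e^{\ri\theta B}\big]\rho_j(B)\nonumber\\
&+\rho_j(A)^2\big[e^{\ri\theta A}(B-A)\big]\rho_j(B)\\
&+\rho_j(A)\big[(B-A)e^{\ri\theta B}\big]\rho_j(B)^2.\nonumber
\end{align}
Therefore $f(\bA)-f(\bB)$ is a sum of three expressions
\begin{equation}\label{incr}
\int_{\R^d}\sum_{j\in\Gamma}c_j(\xi)M^1_{j_1}\cdots M^d_{j_d}\,d\xi.
\end{equation}
Here $M^l_j=\rho_j(A_l)e^{\ri\xi_lA_l}\rho_j(A_l)$ for $l\ne k$, while
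$M^k_j=u^k_jT_kv^k_j$ is one of the terms on the right of \eqref{three}, $T_k$
being the operator in square brackets. Since
\begin{equation}\label{Duh}
e^{\ri\theta A}-e^{\ri\theta B}
=\ri\theta\int_0^1e^{\ri t\theta A}(A-B)e^{\ri(1-t)\theta B}\,dt,
\end{equation}
in each case $\|T_k\|_p\le(1+|\xi|)\|A-B\|_p$. Now apply Lemma \ref{discrete}
to the integrand in \eqref{incr} and use \eqref{decay}. $\bl$

\medskip

{\bf Proof of the upper estimates in Theorems \ref{T2} and \ref{T3}.} An
operator of rank at most $N$ has at most $N+1$ distinct eigenvalues. Applying
Lemma \ref{band} to each term of \eqref{LP}, we get
$\mathfrak K_N\le CN^\gamma$. For contractions, Lemma \ref{band} applies to
$f_n$, $n\ge0$, with $N=2^{n+1}$. Summing over $n$, we obtain the sufficiency in
Theorem \ref{T3}. $\bl$

\medskip

With $r=\infty$, this also proves the sufficiency in Theorem \ref{T1}, except
when $2<p<\infty$, $s=s_p$ and $1<q\le p'$.

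\section{\bf The critical class in the case $2<p<\infty$}\label{critical}

In this section $2<p<\infty$ and $\beta=1/2-1/p$, so that $s_p=d/2+\beta$. To
reach $q=p'$, we have to estimate all the pieces $f_n$ together.

Let $\D_n$ be the partition of $[-2,2)$ into $2^n$ equal half-open intervals.
Denote by $\hat I\in\D_{n-1}$ the parent of $I\in\D_n$, and put
$P_I=E_{A_1}(I)$, where $A_1$ is a self-adjoint contraction. We need two lemmas.

\begin{lem}\label{factor}
Let $\bA$ and $\bB$ be tuples of self-adjoint contractions that differ only in
the $k$th entry, where $k\ge2$. There is an operator $S\ge0$ with
$\|S\|_p\le\const\|\bA-\bB\|_p$ such that for all bounded $f$, all $n\ge0$ and
all operators $X$,
$$
\big|\tr X\big(f_n(\bA)-f_n(\bB)\big)\big|
\le\const2^{nd/2}\|f_n\|_{L^\infty}\sum_{I\in\D_n}\|XP_IS\|_1.
$$
\end{lem}

\begin{lem}\label{embed}
For arbitrary operators $X$ and $S$, the numbers
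$\Lambda_n=2^{-n\beta}\sum_{I\in\D_n}\|XP_IS\|_1$ satisfy
$$
\|\{\Lambda_n\}_{n\ge0}\|_{\ell^p}\le\const\|X\|_{p'}\|S\|_p.
$$
\end{lem}

{\bf End of the proof of sufficiency in Theorem \ref{T1}.} Taking adjoints
reverses the order of the variables and conjugates $f$, so we may assume that
$k\ge2$. By the two lemmas and H\"older's inequality,
\begin{align*}
\big|\tr X\big(f(\bA)-f(\bB)\big)\big|
&\le\const\sum_{n\ge0}2^{ns_p}\|f_n\|_{L^\infty}\Lambda_n\\
&\le\const\|f\|_{B^{s_p}_{\infty,p'}}\|X\|_{p'}\|\bA-\bB\|_p.\quad\bl
\end{align*}

{\bf Proof of Lemma \ref{factor}.} We use the maximal ergodic theorem of Junge
and Xu \cite{JX} in $\bS_{p/2}$, for the semigroups
$Q\mapsto e^{\pm\ri tA}Qe^{\mp\ri tA}$. It says that {\it for $A=A^*$ and
$Q\ge0$, there is an operator $Q^\sharp\ge0$ such that}
\begin{equation}\label{JX}
\|Q^\sharp\|_{p/2}\le C_p\|Q\|_{p/2}\quad\mbox{\it and}\quad
\frac1{2\tau}\int_{-\tau}^\tau e^{\ri tA}Qe^{-\ri tA}\,dt\le Q^\sharp
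\quad\mbox{\it for all }\tau>0.
\end{equation}
Note that the same $Q^\sharp$ serves for all the operators $2^nA$.

We claim that if $u_j=\rho_j(A)$ or $u_j=\rho_j(A)^2$, then
\begin{equation}\label{dom}
\sum_{j\in\Z}u_je^{\ri\theta A}Qe^{-\ri\theta A}u_j^*
\le\const(1+|\theta|)Q^\sharp,\qquad\theta\in\R.
\end{equation}
Indeed, $u_j=\int_0^\infty\kappa(t)e^{-\ri jt}e^{\ri tA}\,dt$ with
$\kappa(t)=-\ri e^{-t}$ or $\kappa(t)=-te^{-t}$. Split the half-line into
intervals of length $2\pi$ and apply Parseval's identity on each of them. For
every vector $\eta$, this gives
$$
\Big(\sum_j\|Q^{1/2}e^{-\ri\theta A}u_j^*\eta\|^2\Big)^{1/2}
\le\const\sum_{m\ge0}e^{-m}\Big(\int_{2\pi m}^{2\pi(m+1)}
\|Q^{1/2}e^{-\ri(t+\theta)A}\eta\|^2dt\Big)^{1/2}.
$$
By \eqref{JX}, the $m$th integral is at most
$\const(m+1+|\theta|)(Q^\sharp\eta,\eta)$, and \eqref{dom} follows.

Put $Q_{k+1}=(A_k-B_k)^2$. For $l=k,\dots,1$, let $Q_l=Q_{l+1}^\sharp$, the
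majorant being taken with respect to $A_l$. Then $S=Q_1^{1/2}$ satisfies
$\|S\|_p\le\const\|\bA-\bB\|_p$.

Fix $n$ and $I\in\D_n$. We apply the construction in the proof of Lemma
\ref{band} to $f_n(2^{-n}\,\cdot)$, $2^n\bA$ and $2^n\bB$, but with
$\Omega_1=2^nI$. Let $Y_I$ be the sum of the three expressions \eqref{incr}.
Multiplication by $P_I$ on the left discards all values of the first variable
outside $\Omega_1$, and so
$$
P_I\big(f_n(\bA)-f_n(\bB)\big)=P_IY_I.
$$
Now $\Gamma_1$ has at most $6$ elements, and each of the other sets $\Gamma_l$
has at most $\const2^n$.

Consider one of the three expressions and fix $\xi$. By \eqref{three},
\eqref{Duh} and the Cauchy--Schwarz inequality, $T_kT_k^*$ is dominated by
$4^n(1+|\xi|)^2$ times an average of operators
$e^{\ri\theta2^nA_k}Q_{k+1}e^{-\ri\theta2^nA_k}$ with $|\theta|\le|\xi|$. Put
$Z_j=M^1_{j_1}\cdots M^{k-1}_{j_{k-1}}u^k_{j_k}T_k$. Using \eqref{dom}
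successively for $2^nA_k,\dots,2^nA_1$, we obtain
$$
\sum_{j_1,\dots,j_k}Z_jZ_j^*\le\const4^n(1+|\xi|)^{d+2}S^2.
$$
For vectors $\zeta$ and $\eta$, let
$$
\alpha_j=(M^1_{j_1}\cdots M^d_{j_d}\zeta,\eta)
=(v^k_{j_k}M^{k+1}_{j_{k+1}}\cdots M^d_{j_d}\zeta,\,Z_j^*\eta).
$$
The indices other than $j_k$ take at most $\const2^{n(d-2)}$ values together,
because $k\ne1$. Arguing as in \eqref{CS}, we find that
$$
\sum_{j\in\Gamma}|\alpha_j|\le\const2^{n(d-2)/2}[\alpha]_{\{k\}}
\le\const2^{nd/2}(1+|\xi|)^{(d+2)/2}\|\zeta\|\,\|S\eta\|.
$$
By \eqref{decay} with $r=\infty$, it follows that
$\|Y_I^*\eta\|\le\const2^{nd/2}\|f_n\|_{L^\infty}\|S\eta\|$ for all $\eta$.
Hence $Y_I=SC_I$ with $\|C_I\|\le\const2^{nd/2}\|f_n\|_{L^\infty}$. To finish,
sum the inequalities $|\tr XP_IY_I|\le\|XP_IS\|_1\|C_I\|$ over $I\in\D_n$.
$\bl$

\medskip

For Lemma \ref{embed} we need three inequalities for positive operators. They
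are known in substance; for the last two, compare \cite{Ri}.

(a) {\it Let $\tau>0$, $\tau\ne1$. If $G,H\ge0$ and $\tr\varphi(H)(G-H)=0$ for
every function $\varphi$, then}
$$
\|G^{\tau/2}-H^{\tau/2}\|_2^2\le C_\tau\frac{\tr G^\tau-\tr H^\tau}{\tau-1}.
$$
This is a case of Klein's inequality. Adding $\varepsilon\one$ to $G$ and $H$,
we may assume that both are invertible. For $x,y>0$,
$$
(x^{\tau/2}-y^{\tau/2})^2\le
C_\tau\frac{x^\tau-y^\tau-\tau y^{\tau-1}(x-y)}{\tau-1}.
$$
To see this, put $y=1$ and note that the fraction is positive for $x\ne1$ and
that the ratio of the left side to it stays bounded as $x\to0,1,\infty$. Now let
$x$ and $y$ run over the eigenvalues of $G$ and $H$, multiply by the squared
moduli of the inner products of the corresponding orthonormal eigenvectors, and
sum.

(b) {\it If $a,b\ge0$, then $\|a-b\|_p^p\le\|a^{p/2}-b^{p/2}\|_2^2$.} This is a
case of the Birman--Koplienko--Solomyak inequality \cite{BKS}.

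(c) {\it If $a,b\ge0$, $\|a\|_2,\|b\|_2\le1$ and $1<\lambda<2$, then
$\|a^\lambda-b^\lambda\|_{2/\lambda}\le4\|a-b\|_2$.} Indeed,
$|x^\lambda-y^\lambda|\le2|x-y|(x^{\lambda-1}+y^{\lambda-1})$ for $x,y\ge0$.
Comparing matrix entries between eigenbases of $a$ and $b$, we can therefore
write $a^\lambda-b^\lambda=a^{\lambda-1}Z+Zb^{\lambda-1}$ with
$\|Z\|_2\le2\|a-b\|_2$. H\"older's inequality gives (c).

\medskip

{\bf Proof of Lemma \ref{embed}.} Let $\|X\|_{p'}=\|S\|_p=1$. We attach a
reversed martingale to $S$ and a martingale to $X$, and show that $\Lambda_n$ is
small unless one of them changes appreciably soon after time $n$.

{\it Step 1.} Put $z_n=\big(\sum_{I\in\D_n}P_ISS^*P_I\big)^{1/2}$. This operator
commutes with $P_I$ for $I\in\D_m$, $m\le n$. For $I\in\D_n$ we have
$P_Iz_n^2P_I=P_ISS^*P_I$, and so $\|XP_IS\|_1=\|XP_Iz_n\|_1$. Apply (a) with
$G=z_n^2$, $H=z_{n+1}^2$, $\tau=p/2$, and then (b). We get
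$\|z_n-z_{n+1}\|_p^p\le\const(\|z_n\|_p^p-\|z_{n+1}\|_p^p)$. Hence
\begin{equation}\label{z}
\|z_n\|_p\le1\qquad\mbox{and}\qquad\sum_{n\ge0}\|z_n-z_{n+1}\|_p^p\le\const.
\end{equation}

{\it Step 2.} For $I\in\D_n$, put $g_I=2^nXP_IX^*$. Then $g_I$ is the mean of
the operators attached to the two halves of $I$. Let $\tau=p'/2<1$ and
$$
\mu_n=2^{-n}\sum_{I\in\D_n}\tr g_I^\tau,\qquad
\delta_n=\Big(2^{-n}\sum_{I\in\D_n}
\big\|g_I^{1/2}-g_{\hat I}^{1/2}\big\|_{p'}^{p'}\Big)^{1/p'}.
$$
For $n\ge1$, the operators $G=2^{-n/\tau}\bigoplus_{I\in\D_n}g_I$ and
$H=2^{-n/\tau}\bigoplus_{I\in\D_n}g_{\hat I}$ satisfy the hypothesis of (a).
Thus $\|G^{\tau/2}-H^{\tau/2}\|_2^2\le\const(\mu_{n-1}-\mu_n)$ and, in
particular, $\mu_n\le\mu_0=1$. By (c) with $\lambda=1/\tau$,
$$
\delta_n=\|G^{1/2}-H^{1/2}\|_{p'}\le4\|G^{\tau/2}-H^{\tau/2}\|_2.
$$
Consequently,
\begin{equation}\label{delta}
\sum_{n\ge1}\delta_n^2\le\const.
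\end{equation}

{\it Step 3.} We show that if $m\ge n$ and $z$ commutes with all $P_J$,
$J\in\D_m$, then
\begin{equation}\label{gain}
2^{-n\beta}\sum_{I\in\D_n}\|XP_Iz\|_1\le
2^{(n-m)/p}\Big(1+\sum_{l=n+1}^m2^{(l-n)/2}\delta_l\Big)\|z\|_p.
\end{equation}
For $J\in\D_m$, the polar decomposition gives $XP_J=2^{-m/2}g_J^{1/2}V_J$ with
$\|V_J\|\le1$. For $K\in\D_l$, $n\le l\le m$, put
$R_K=\sum_{J\subset K}V_JP_Jz$, the sum being over $J\in\D_m$. The mixed terms
in $R_KR_K^*$ vanish, and so $\|R_K\|_p^2\le\sum_{J\subset K}\|P_Jz\|_p^2$. This
sum has $2^{m-l}$ terms, and $\sum_{J\in\D_m}\|P_Jz\|_p^p=\|z\|_p^p$. Therefore
$$
\Big(\sum_{K\in\D_l}\|R_K\|_p^p\Big)^{1/p}\le2^{(m-l)\beta}\|z\|_p.
$$
Expanding $g_J^{1/2}$ as a telescoping sum along the ancestors of $J$, we obtain
for $I\in\D_n$
$$
XP_Iz=2^{-m/2}\Big(g_I^{1/2}R_I+\sum_{l=n+1}^m\ \sum_{K\in\D_l,\,K\subset I}
\big(g_K^{1/2}-g_{\hat K}^{1/2}\big)R_K\Big).
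$$
By H\"older's inequality, the terms of level $l$ contribute to the left side of
\eqref{gain} at most
$$
2^{-n\beta-m/2}\,2^{l/p'}\delta_l\,2^{(m-l)\beta}\|z\|_p
=2^{(n-m)/p}\,2^{(l-n)/2}\delta_l\|z\|_p.
$$
The terms $g_I^{1/2}R_I$ obey the same bound with $l=n$ and with
$\mu_n^{1/p'}\le1$ in place of $\delta_l$. This proves \eqref{gain}.

{\it Step 4.} Fix $L$. For $0\le n\le L$, let $m(n)$ be the largest integer
$m\in[n,L]$ for which $\sum_{l=n+1}^m2^{(l-n)/2}\delta_l\le1$. Apply
\eqref{gain} to each term of
$$
z_n=\sum_{n\le m<m(n)}(z_m-z_{m+1})+z_{m(n)}.
$$
This gives
$$
\Lambda_n\le2\sum_{m\ge n}2^{(n-m)/p}\|z_m-z_{m+1}\|_p+2\cdot2^{(n-m(n))/p}.
$$
The first term is bounded in $\ell^p$ by \eqref{z} and Young's inequality. It
remains to bound $\sum_{n\le L}2^{n-m(n)}$ independently of $L$.

Put $\tilde\delta_m=\sum_{l=1}^{m+1}2^{(l-m)/2}\delta_l$. By \eqref{delta} and
Young's inequality, $\sum_m\tilde\delta_m^2\le\const$. If $m(n)=m<L$, then the
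maximality of $m(n)$ implies that $2^{n-m}<\tilde\delta_m^2$. Distinct powers of
$2$ add up to at most twice the largest one. So the indices $n$ with $m(n)=m<L$
contribute at most $2\tilde\delta_m^2$, and those with $m(n)=L$ contribute at
most $2$. Thus $\sum_{n\le L}2^{n-m(n)}\le2+2\sum_m\tilde\delta_m^2\le\const$.
$\bl$

\medskip

{\bf Remark.} The sufficiency part of Theorem \ref{T1} holds for arbitrary
self-adjoint contractions on a separable Hilbert space. On $[-1,1]^d$, the
smooth function $f_n$ is an absolutely convergent Fourier integral. This defines
$f_n(\bA)$ and shows that it is sequentially continuous in $\bA$ for the strong
operator topology. For finite rank tuples, and hence for all tuples,
\eqref{rep} and Lemma \ref{discrete} with $p=r=\infty$ give
$\|f_n(\bA)\|\le\const2^{n(d-1)/2}\|f_n\|_{L^\infty}$. Since $s_p>(d-1)/2$, the
series $f(\bA)=\sum f_n(\bA)$ converges in norm, uniformly in $\bA$. Now
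compress $\bA$ and $\bB$ by finite rank projections increasing to $\one$, and
use the lower semicontinuity of $\|\cdot\|_p$ under strong limits.

\section{\bf Lower estimates}\label{lower}

To detect the index $q$, we need operators that are extremal for many
frequencies at once. We combine the Rudin--Shapiro polynomials with a chain
product of the kind introduced by Bohnenblust and Hille \cite{BH}. By \cite{Ru},
there are signs $\varepsilon_m=\pm1$, $m\ge0$, with $\varepsilon_0=1$, such that
$$
\varphi_n(x)=2^{-n/2}\sum_{2^n\le m<2^{n+1}}\varepsilon_me^{\ri mx}
\quad\mbox{satisfies}\quad|\varphi_n|\le\sqrt2,\qquad n\ge0.
$$

Fix $L\ge1$ and an orthonormal basis $e_m$, $0\le m<2^{L+1}$, of a Hilbert
space. Let $U$ be the cyclic shift $e_m\mapsto e_{m+1}$. Write $U=e^{\ri H}$
with $H=H^*$ and $\|H\|\le\pi$, and let $De_m=\varepsilon_me_m$. For $\nu\ge1$
and $1\le n\le L$, put
$$
\bH_\nu=(D^{\nu-1}HD^{\nu-1},\dots,DHD,H),\qquad
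\Phi_{n,\nu}(x_1,\dots,x_\nu)=\prod_{l=1}^{\nu-1}\varphi_n(x_{l+1}-x_l).
$$
Let $\nu\ge2$, and let $\bH'_\nu$ be obtained from $\bH_\nu$ by replacing the
last entry with a self-adjoint operator $H'$. The value of the function
$\prod_le^{\ri m_l(x_{l+1}-x_l)}$ at $\bH'_\nu$ is
$$
\big(D^{\nu-1}U^{-m_1}DU^{m_1-m_2}D\cdots U^{m_{\nu-2}-m_{\nu-1}}D\big)\,
e^{\ri m_{\nu-1}H'}.
$$
The unitary operator in parentheses takes $e_{m_{\nu-1}}$ to
$\varepsilon_{m_1}\cdots\varepsilon_{m_{\nu-1}}e_0$. These signs cancel those in
$\Phi_{n,\nu}$, and we get
\begin{equation}\label{chain}
\big(\Phi_{n,\nu}(\bH'_\nu)e_0,e_0\big)
=2^{n(\nu-3)/2}\sum_{2^n\le m<2^{n+1}}(e^{\ri mH'}e_0,e_m).
\end{equation}
In particular,
\begin{equation}\label{value}
\big(\Phi_{n,\nu}(\bH_\nu)e_0,e_0\big)=2^{n(\nu-1)/2},
\end{equation}
which is also true for $\nu=1$.

In each of the following examples we choose a tuple $\bA$, a self-adjoint
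operator $T$, and functions $h_n$ that satisfy \eqref{atoms} with constants
independent of $n$ and $L$. We then evaluate the functional
$$
\mathcal L(f)=\frac d{dt}\big(f(A_1,\dots,A_{d-1},A_d+tT)e_0,e_0\big)\Big|_{t=0}.
$$
Fix $\omega\in C_c^\infty(\R)$ equal to $1$ on $[-4,4]$.

\medskip

{\bf Example 1.} Let $A_1=\dots=A_d=0$, let $T=(\cdot\,,e_0)e_0$, and let
$h_n(x)=2^{n(1+d/r)}x_d\prod_l\omega(2^nx_l)$. Then
$\mathcal L(h_n)=2^{n(1+d/r)}$.

\medskip

{\bf Example 2.} Here we separate the last variable, as in \cite{Pe4}. Let
$\bA=(\bH_{d-1},0)$, $T=(\cdot\,,e_0)e_0$ and
$$
h_n(x)=2^{n(1+1/r)}\Phi_{n,d-1}(x_1,\dots,x_{d-1})\,
x_d\,\omega(2^nx_d)\prod_{l<d}\omega(x_l).
$$
By \eqref{value}, $\mathcal L(h_n)=2^{n(d/2+1/r)}$.

\medskip

{\bf Example 3.} Let $\bA=\bH_d$ and $h_n(x)=\Phi_{n,d}(x)\prod_l\omega(x_l)$.
Given $b_1,\dots,b_L\ge0$, put $Te_j=2^{-n/p}b_ne_j$ for $2^{n-1}\le j<2^n$,
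$1\le n\le L$, and $Te_j=0$ for the other $j$. Then $\|T\|_p\le\|b\|_{\ell^p}$.
Since $e_m=e^{\ri mH}e_0$, formula \eqref{Duh} gives
$$
-\ri\frac d{dt}\big(e^{\ri m(H+tT)}e_0,e_m\big)\Big|_{t=0}
=\int_0^m(Te^{\ri\tau H}e_0,e^{\ri\tau H}e_0)\,d\tau.
$$
The integrand is nonnegative. For $j\le\tau\le j+1/3$ it is at least
$(Te_j,e_j)/4$, because
$$
|(e^{\ri\tau H}e_0,e_j)|\ge\big(\cos((\tau-j)H)e_0,e_0\big)\ge1/2.
$$
Hence, for $m\ge2^n$, the integral is at least $2^{n(1-1/p)}b_n/24$. By
\eqref{chain},
$$
-\ri\mathcal L(h_n)\ge\tfrac1{24}\,b_n2^{n((d+1)/2-1/p)}.
$$

{\bf End of the proofs of Theorems \ref{T1}--\ref{T3}.} For small $t$, all the
operators in the examples have norm at most $4$. By dilation, inequality
\eqref{Lip} for contractions therefore implies that
\begin{equation}\label{test}
|\mathcal L(f)|\le\const\|f\|_{\mathscr X}\|T\|_p
\end{equation}
for smooth $f$, with a constant independent of $L$.

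First take $f=h_L$, with $b=(0,\dots,0,1)$ in Example 3. Then $\|T\|_p\le1$, and
in at least one of the three examples
$|\mathcal L(h_L)|\ge2^{L(1+d/r+\gamma)}/24$. Together with \eqref{synth}, this
proves the necessity in Theorem \ref{T3}. Since the space has dimension
$2^{L+1}$, it also shows that $\mathfrak K_{2^{L+1}}\ge c2^{L\gamma}$ for some
$c>0$. As $\mathfrak K_N$ is positive and nondecreasing, Theorem \ref{T2}
follows.

Now let $r=\infty$ and $\mathscr X=B^s_{\infty,q}$. Substitute
$f=\sum_{n=1}^L2^{-ns}a_nh_n$ with $a_n\ge0$ in \eqref{test}. By \eqref{synth},
Examples 2 and 3 give
$$
\sum_{n=1}^La_n2^{n(\frac d2-s)}\le\const\|a\|_{\ell^q},\qquad
\sum_{n=1}^La_nb_n2^{n(\frac{d+1}2-\frac1p-s)}
\le\const\|a\|_{\ell^q}\|b\|_{\ell^p}.
$$
The first inequality forces $s\ge d/2$, with $q=1$ in the case of equality. The
second forces $s\ge(d+1)/2-1/p$, with $q\le p'$ in the case of equality. This is
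the necessity in Theorem \ref{T1}. $\bl$

\medskip

Finally, whenever the condition of Theorem \ref{T1} fails and $p<\infty$, a
single function turns arbitrarily small perturbations into arbitrarily large
increments. The argument follows \cite{AP3}.

\begin{thm}
Let $p<\infty$, and suppose that either $0<s<s_p$, or $s=s_p$ and $q>q_p$. Then
there are a function $f\in B^s_{\infty,q}(\R^d)$ and $d$-tuples $\bA^{(n)}$,
$\bB^{(n)}$ of finite rank self-adjoint contractions such that
$$
\|\bA^{(n)}-\bB^{(n)}\|_p\to0\qquad\mbox{and}\qquad
\|f(\bA^{(n)})-f(\bB^{(n)})\|_p\to\infty.
$$
\end{thm}

\Pf By Theorem \ref{T1} and the uniform boundedness principle, there is
$f\in B^s_{\infty,q}$ for which the ratios $\|f(\bA)-f(\bB)\|_p/\|\bA-\bB\|_p$
are unbounded. Choose a pair of tuples with ratio greater than $n^2$, and divide
the segment between them into equal parts of length at most $1/n$. The endpoints
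of one of these parts still have ratio greater than $n^2$. Taking the orthogonal
sum of $m$ copies of this pair multiplies both norms by $m^{1/p}$. For a
suitable $m$, the norm of the perturbation lies in $[1/n,2/n]$, and then the
norm of the increment exceeds $n$. $\bl$

\end{document}
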